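\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}

\title{Invariants of solvable Lie algebras\\ with triangular nilradical: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boyko, Patera and Popovych found an explicit basis of invariants for every real or complex Lie algebra obtained by adjoining nilindependent diagonal matrices to the strictly upper triangular matrices. We give a short, self-contained proof of their theorem in full. The rational invariants are read off from the lower left corners of a matrix $X$ and of $X^2$. Completeness follows from the fact that an upper triangular matrix which anticommutes with the order-reversing permutation matrix is diagonal.
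\end{abstract}

\section{Introduction}

Let $\g=\mathfrak t_\gamma(n)$ be spanned by the strictly upper triangular $n\times n$ matrices and $s$ diagonal matrices, $0\le s\le n-1$. The main theorem of Boyko, Patera and Popovych \cite{BPP} gives a functional basis of the coadjoint invariants of $\g$ (their Section~6) and restates it for generalized Casimir operators (their Section~7). These two forms are Theorems~\ref{main} and~\ref{operators} below.

\paragraph{Previous work.}
For $s=0$ the invariants are corner minors and go back to Dixmier \cite{Dix}. Tremblay and Winternitz \cite{TW} conjectured the answer for $s=n-1$ and $s=1$, and these cases were proved in \cite{BPP1,BPP2}. To my knowledge, the only published proof of the general case is the one in \cite{BPP}. It uses moving frames. Four families of normalization equations are solved for the entries of a group element, the solutions are substituted into the remaining lifted invariants, and the result is rearranged by determinantal identities.

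The Borel case $s=n-1$ also has an independent history. Arkhangel'skii \cite{Ark} found a normal form for generic orbits. Deift, Li, Nanda and Tomei \cite{DLNT} obtained the invariants from minors of $X-\lambda E$, where $E$ is the identity matrix, and Singer expressed these minors through Schur complements; see \cite[\S1.2]{GS} for an account. The semi-invariants are described by Joseph \cite{Jos}. Ben-Shimol \cite[Proposition~1.4]{BS} verifies explicit formulas for them by a commutator computation in six cases. Kostant \cite{Kos1,Kos2} determined the generic stabilizers for all Borel subalgebras and their nilradicals, using his cascade of orthogonal roots.

One could assemble a second proof of the theorem from these results, by descending from the Borel subalgebra to $\g$. Its count of the invariants would rest on the normal form or on the cascade. Both are obtained by an induction that removes the outer rows and columns of a matrix one layer at a time.

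\paragraph{What is new.}
The theorem is that of \cite{BPP}; the contribution here is the proof. A point of $\g^*$ is usually represented by a lower triangular matrix. We allow any square matrix that represents it, and use this freedom twice.

\begin{enumerate}
\item Let $C_k(X)$ be the lower left $k\times k$ corner of $X$. The function $\tr\bigl(C_k(X)^{-1}C_k(X^2)\bigr)$ is visibly invariant under triangular conjugation. One block multiplication turns it into the sums of bordered determinants that appear in \cite{BPP}.
\item We represent the antidiagonal point of $\g^*$ by the full order-reversing permutation matrix $W$. The equations for its stabilizer then acquire a symmetry, coming from $W^2=E$, which solves them in a few lines for all $\gamma$ at once.
\end{enumerate}

The functions in (1) are the classical Borel invariants in another form. The use of an antidiagonal point is due to Arkhangel'skii and Kostant, and bounding the number of invariants by the dimension of a stabilizer is standard \cite{BB}. The two arguments (1) and (2) are, as far as I know, new. They remove the normalization equations, the normal form, the induction on $n$ and the distinction between even and odd $n$. The proofs of both theorems use only matrix algebra and the inverse function theorem, and none of the results cited above.

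\section{The theorem}

Let $\F=\mathbb R$ or $\mathbb C$, let $n\ge2$, and put
\[
m=\lfloor n/2\rfloor,\qquad \bar k=n+1-k .
\]
Let $\Gamma_p=\diag(\gamma_{p1},\dots,\gamma_{pn})$, $1\le p\le s$, be such that $\Gamma_1,\dots,\Gamma_s,E$ are linearly independent. The algebra $\g$ is spanned by the $\Gamma_p$ and the matrix units $E_{ij}$, $i<j$. Its group $G$ consists of the upper triangular matrices with diagonal part $\exp(\sum_p\varepsilon_p\Gamma_p)$, $\varepsilon_p\in\F$. The coordinates of $x\in\g^*$ are
\[
x_{ji}=x(E_{ij})\quad(i<j),\qquad x_{p0}=x(\Gamma_p).
\]

\paragraph{The exponents.}
Let $R$ be the $s\times m$ matrix with entries $R_{pk}=\gamma_{p\bar k}-\gamma_{pk}$. Changing the basis $\Gamma_1,\dots,\Gamma_s$ performs row operations on $R$. So we assume that $R$ is in reduced row echelon form, with rank $r$ and pivot columns $k_1<\dots<k_r$. This is exactly the ``reduced form'' of \cite{BPP}, where $r$ is called $s'$. In particular, $\gamma_{pk}=\gamma_{p\bar k}$ for $p>r$ and all $k$. Put
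\[
K=\{1,\dots,m\}\setminus\{k_1,\dots,k_r\},\qquad
\alpha_{pk}=-(R_{p1}+\dots+R_{pk}).
\]
The matrix $(\alpha_{pk_q})_{p,q\le r}$ is triangular with diagonal entries $-1$, and $\alpha_{pk}=0$ for $p>r$. Hence for each $k\in K$ there are unique numbers $\beta_{1k},\dots,\beta_{rk}$ with
\begin{equation}\label{beta}
\alpha_{pk}+\sum_{q=1}^r\beta_{qk}\,\alpha_{pk_q}=0\qquad(1\le p\le s).
\end{equation}
In \cite{BPP} the same numbers are written out by Cramer's rule.

\paragraph{The determinants.}
For $1\le k\le m$ let $C_k$ be the $k\times k$ matrix $(x_{ba})$ with rows $\bar k\le b\le n$ and columns $1\le a\le k$, and let $\Delta_k=\det C_k$. For $k<i<\bar k$ border it by the row $u_i=(x_{i1},\dots,x_{ik})$ and the column $v_i=(x_{\bar ki},\dots,x_{ni})^{\mathsf T}$, and put
\begin{equation}\label{border}
D_{ki}=\det\begin{pmatrix}u_i&0\\ C_k&v_i\end{pmatrix}
=(-1)^{k+1}\,u_i\adj(C_k)\,v_i .
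\end{equation}
The second equality is the expansion along the first row and the last column. Let $\Omega\subset\g^*$ be the dense open set where $\Delta_1\cdots\Delta_m\ne0$.

\paragraph{Conventions.}
Over $\mathbb R$ a power $\Delta^\beta$ is read as $|\Delta|^\beta$; where the signed power makes sense, the two differ by a locally constant sign. Over $\mathbb C$ powers are defined by local branches of the logarithm, and ``smooth'' means holomorphic. An \emph{invariant} is a smooth function on an open subset of $\g^*$ that is locally constant along the coadjoint orbits. As in \cite{BPP}, being a functional basis is a local property.

\begin{theorem}[\cite{BPP}]\label{main}
The $N=(m-r)+(s-r)$ functions
\begin{align*}
I_k&=\Delta_k\prod_{q=1}^r\Delta_{k_q}^{\beta_{qk}} &&(k\in K),\\
J_p&=x_{p0}+\sum_{k=1}^m\frac{(-1)^{k+1}}{\Delta_k}\,
(\gamma_{pk}-\gamma_{p,k+1})\sum_{k<i<\bar k}D_{ki} &&(r<p\le s)
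\end{align*}
form a basis of the coadjoint invariants of $G$. That is, they are invariants, their differentials are linearly independent at every point of $\Omega$, and near every point of $\Omega$ each invariant is a unique smooth function of them. The generic orbits have codimension $N$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}

Say that an $n\times n$ matrix $X$ \emph{represents} $x\in\g^*$ if $x(Y)=\tr(XY)$ for all $Y\in\g$. Every $x$ has a representative $X$. The entries of $X$ below the diagonal are the $x_{ji}$, and $\tr(X\Gamma_p)=x_{p0}$. For $B\in G$, the matrix $BXB^{-1}$ represents $\Ad^*_Bx$.

\paragraph{Step 1. The $I_k$ are invariant.}
Write $C_k(X)$ for the lower left $k\times k$ corner of a matrix $X$. Let $B$ be invertible and upper triangular, with first and last diagonal $k\times k$ blocks $B'$ and $B''$. Block multiplication gives, for every $X$,
\begin{equation}\label{corner}
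C_k(BXB^{-1})=B''\,C_k(X)\,(B')^{-1}.
\end{equation}
So $B\in G$ multiplies $\Delta_k$ by $\det B''/\det B'=\exp(-\sum_p\varepsilon_p\alpha_{pk})$. By \eqref{beta} these factors cancel in $I_k$.

\paragraph{Step 2. The $J_p$ are invariant.}
Apply \eqref{corner} to both $X$ and $X^2$. It shows that conjugating $X$ by $B$ conjugates $C_k(X)^{-1}C_k(X^2)$ by $B'$. Hence
\[
\tau_k(X)=\tr\bigl(C_k(X)^{-1}C_k(X^2)\bigr)
\qquad\text{satisfies}\qquad \tau_k(BXB^{-1})=\tau_k(X).
\]
Cut $X$ into blocks $X_{\mu\nu}$, $1\le\mu,\nu\le3$, according to $n=k+(n-2k)+k$; the middle part may be empty. Then $C_k(X)=X_{31}$ and
\[
C_k(X^2)=X_{31}X_{11}+X_{32}X_{21}+X_{33}X_{31}.
\]
The rows of $X_{21}$ are the $u_i$, and the columns of $X_{32}$ are the $v_i$. With $H_k=\sum_{l\le k}(E_{ll}+E_{\bar l\bar l})$, we therefore get from \eqref{border}
\begin{equation}\label{tau}
\begin{aligned}
\tau_k(X)&=\tr X_{11}+\tr X_{33}+\tr\bigl(X_{21}X_{31}^{-1}X_{32}\bigr)\\
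&=\tr(XH_k)+\frac{(-1)^{k+1}}{\Delta_k}\sum_{k<i<\bar k}D_{ki}.
\end{aligned}
\end{equation}
For $p>r$ we have $\gamma_{pk}=\gamma_{p\bar k}$, so telescoping gives
\begin{equation}\label{telescope}
\Gamma_p=\gamma_{p,m+1}E+\sum_{k=1}^m(\gamma_{pk}-\gamma_{p,k+1})H_k .
\end{equation}
By \eqref{tau} and \eqref{telescope}, every representative $X$ of $x\in\Omega$ satisfies
\[
J_p(x)=\gamma_{p,m+1}\tr X+\sum_{k=1}^m(\gamma_{pk}-\gamma_{p,k+1})\,\tau_k(X).
\]
The right side is unchanged by $X\mapsto BXB^{-1}$, so $J_p$ is invariant.

\paragraph{Step 3. They are independent.}
The variable $x_{\bar kk}$ does not occur in $\Delta_1,\dots,\Delta_{k-1}$, and $\partial\Delta_k/\partial x_{\bar kk}=\pm\Delta_{k-1}$, where $\Delta_0=1$. So the differentials of the $\Delta_k$ are independent at every point of $\Omega$. The same then holds for the $I_k$, since for $k\in K$ the factor $\Delta_k$ occurs in $I_k$ and in no other $I_l$. Finally, $\partial J_p/\partial x_{p0}=1$, and no other function on the list involves $x_{p0}$.

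\paragraph{Step 4. One stabilizer has dimension at most $N$.}
For $x\in\g^*$ let
\[
\g_x=\{Y\in\g:\ x([Y,Z])=0\text{ for all }Z\in\g\}.
\]
Let $w$ be the point represented by $W=\sum_{i=1}^nE_{i\bar i}$. We have $W^2=E$ and $(WAW)_{ij}=A_{\bar i\bar j}$ for every matrix $A$. Thus conjugation by $W$ exchanges upper and lower triangular matrices.

Take $Y\in\g_w$ and put $M=WY-YW$. Then
\begin{equation}\label{stab}
\tr(MZ)=\tr(W[Y,Z])=0\qquad\text{for all }Z\in\g .
\end{equation}
Taking $Z=E_{ij}$, $i<j$, shows that $M$ is upper triangular. But $M=-WMW$, so $M$ is also lower triangular. Hence $M$ is diagonal, and $WM=Y-WYW$ is antidiagonal. In other words,
\[
Y_{ij}=Y_{\bar i\bar j}\qquad\text{whenever }j\ne\bar i .
\]
For $i<j$ the right side is $0$, since $Y$ is upper triangular. For $i=j$ the equation says that the diagonal of $Y$ is symmetric under reversal. Therefore
\[
Y=\sum_{p=1}^sh_p\Gamma_p+\sum_{k=1}^my_kE_{k\bar k}
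\qquad\text{with}\quad h^{\mathsf T}R=0 .
\]
The first sum commutes with $W$, so $M=\sum_ky_k(E_{\bar k\bar k}-E_{kk})$. Now \eqref{stab} with $Z=\Gamma_p$, $1\le p\le s$, gives $Ry=0$. Since $R$ has rank $r$,
\[
\dim\g_w\le(s-r)+(m-r)=N .
\]

\paragraph{Step 5. There are no other invariants.}
The space $\g_x$ is the kernel of a matrix whose entries are linear in $x$. By Step~4, one of its minors of order $\dim\g-N$ is a nonzero polynomial. So $\dim\g_x\le N$ on a dense open subset $V$ of $\Omega$.

For an invariant $F$, regard $dF(x)$ as an element of $\g^{**}=\g$. Differentiating $F$ along the orbit of $x$ gives $x([dF(x),Z])=0$ for all $Z\in\g$, that is, $dF(x)\in\g_x$. By Steps~1--3, for $x\in V$ the $N$ differentials $dI_k(x)$, $dJ_p(x)$ are therefore a basis of $\g_x$. In particular the orbit of $x$ has codimension $N$, and $dF(x)$ is a linear combination of these differentials.

Near any point of $\Omega$, Step~3 lets us complete the $I_k$ and $J_p$ to a coordinate system on a box (a polydisc if $\F=\mathbb C$). The derivatives of $F$ in the added coordinates vanish at the points of $V$, hence on the whole box by continuity. So $F$ is a function of the $I_k$ and $J_p$ alone. This function is unique because they are coordinates. \qed

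\section{The Casimir operators}

Write $e_{ij}$ and $f_p$ for $E_{ij}$ and $\Gamma_p$ regarded as elements of the enveloping algebra $U(\g)$. In \cite{BPP}, a basis of invariants of the algebra $\g$ (generalized Casimir operators) is by definition obtained from a basis of coadjoint invariants as follows. One substitutes $x_{ji}\mapsto e_{ij}$, $x_{p0}\mapsto f_p$ and averages each monomial over all orders of its factors. This operation is denoted by $\Sym$. In $I_k$ and $J_p$ it is applied to each of the determinants. The second form of the theorem says that the averaging can be omitted.

Let a hat denote the substitution without averaging. Each monomial of $\hat D_{ki}$ contains one factor $e_{ai}$ and one factor $e_{ib}$. We write $e_{ai}$ first in all monomials, or else last in all monomials.

\begin{theorem}[\cite{BPP}]\label{operators}
The expressions $\hat I_k$ $(k\in K)$ and $\hat J_p$ $(r<p\le s)$ form a basis of the invariants of $\g$. More precisely,
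\[
\Sym I_k=\hat I_k,\qquad
\Sym J_p=\hat J_p\mp\frac12\sum_{k=1}^mk(n-2k)(\gamma_{pk}-\gamma_{p,k+1}),
\]
with the upper sign if $e_{ai}$ is written first.
\end{theorem}

\begin{proof}
The $e_{ab}$ with $a\le m$ and $b\ge\bar m$ commute with one another. So averaging does not affect $\hat\Delta_k$ or $\hat I_k$.

Fix $k<i<\bar k$. For $a\le k$ and $b\ge\bar k$, let $c_{ab}$ be the cofactor of $e_{ab}$ in $\hat\Delta_k$. With $e_{ai}$ written first, \eqref{border} reads
\[
(-1)^{k+1}\hat D_{ki}=\sum_{a,b}c_{ab}\,e_{ai}e_{ib}.
\]
The entries of $\hat\Delta_k$ commute with every factor here, so division by $\hat\Delta_k$ is unambiguous. The only noncommuting pair in a monomial is $e_{ai},e_{ib}$, and $[e_{ai},e_{ib}]=e_{ab}$. Averaging therefore subtracts
\[
\frac12\sum_{a,b}c_{ab}\,e_{ab}=\frac k2\,\hat\Delta_k .
\]
For the opposite order it adds the same quantity. Dividing by $\hat\Delta_k$ and summing over the $n-2k$ values of $i$ gives the formula. Adding constants to the members of a functional basis gives a functional basis, so Theorem~\ref{main} finishes the proof.
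\end{proof}

\begin{remark}
The same identities show that $\hat J_p$ really commutes with $\g$ in the division ring of fractions of $U(\g)$. Let $\mathfrak b\supset\g$ be the algebra of all upper triangular matrices. By Steps~1 and~2, $\Delta_k$ and $\Delta_k\tau_k$ are polynomials on $\mathfrak b^*$ and are semi-invariants of the same weight. Symmetrization commutes with the adjoint action, so $\hat\Delta_k^{-1}\Sym(\Delta_k\tau_k)$ commutes with $\mathfrak b$. Since $H_k$ commutes with the entries of $\hat\Delta_k$, this element equals
\[
H_k+(-1)^{k+1}\hat\Delta_k^{-1}\sum_{k<i<\bar k}\hat D_{ki}\mp\frac{k(n-2k)}2 .
\]
By \eqref{telescope}, $\hat J_p$ is a linear combination of these elements, the central element $E$ of $\mathfrak b$, and a constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ark}
A.~A. Arkhangel'skii, Completely integrable Hamiltonian systems on a group of triangular matrices, \emph{Math. USSR-Sb.} \textbf{36} (1980), 127--134.

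\bibitem{BB}
E.~G. Beltrametti and A. Blasi, On the number of Casimir operators associated with any Lie group, \emph{Phys. Lett.} \textbf{20} (1966), 62--64.

\bibitem{BS}
O. Ben-Shimol, Centers associated with the Borel subalgebra of the general linear Lie algebra, arXiv:1401.0755.

\bibitem{BPP1}
V. Boyko, J. Patera and R.~O. Popovych, Invariants of triangular Lie algebras, \emph{J. Phys. A} \textbf{40} (2007), 7557--7572; arXiv:0704.0937.

\bibitem{BPP2}
V. Boyko, J. Patera and R.~O. Popovych, Invariants of triangular Lie algebras with one nilindependent diagonal element, arXiv:0705.2394.

\bibitem{BPP}
V. Boyko, J. Patera and R.~O. Popovych, Invariants of solvable Lie algebras with triangular nilradicals and diagonal nilindependent elements, \emph{Linear Algebra Appl.} \textbf{428} (2008), 834--854; arXiv:0706.2465.

\bibitem{DLNT}
P. Deift, L.-C. Li, T. Nanda and C. Tomei, The Toda flow on a generic orbit is integrable, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986), 183--232.

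\bibitem{Dix}
J. Dixmier, Sur les repr\'esentations unitaires des groupes de Lie nilpotents. IV, \emph{Canad. J. Math.} \textbf{11} (1959), 321--344.

\bibitem{GS}
M.~I. Gekhtman and M.~Z. Shapiro, Non-commutative and commutative integrability of generic Toda flows in simple Lie algebras, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999), 53--84; arXiv:solv-int/9704011.

\bibitem{Jos}
A. Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, \emph{J. Algebra} \textbf{48} (1977), 241--289.

\bibitem{Kos1}
B. Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group, arXiv:1101.5382.

\bibitem{Kos2}
B. Kostant, Coadjoint structure of Borel subgroups and their nilradicals, arXiv:1205.2362.

\bibitem{TW}
S. Tremblay and P. Winternitz, Invariants of the nilpotent and solvable triangular Lie algebras, \emph{J. Phys. A} \textbf{34} (2001), 9085--9099; arXiv:0709.3116.

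\end{thebibliography}

\end{document}
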